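\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\map}{\mathrm{map}}
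\DeclareMathOperator*{\colim}{colim}

\title[Unstable Brown representability]{Unstable Brown representability, fundamental groups, and displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Brown representability in the ordinary homotopy category of an arbitrary presentable $\infty$-category. We prove that a half-exact functor is representable if and only if it is representable on graphs. We then prove that Brown representability can fail only if the fundamental group of a mapping space contains a non-abelian displaceable group, such as the commutator subgroup of Thompson's group $F$. As a consequence, every group-valued half-exact functor is representable, and so is every half-exact functor on unpointed spaces which inverts plus-constructions. We also show that Brown representability neither implies nor follows from the existence of a set of weak generators.
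\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Brown's representability theorem \cite{Br} is the adjoint functor theorem of homotopy categories. These categories have coproducts but only weak pushouts. The theorem says that a contravariant set-valued functor on the homotopy category of pointed connected spaces is representable as soon as it is \emph{half-exact}, that is, it turns coproducts into products and weak pushouts into weak pullbacks. Abstract versions were proved by Brown \cite{Br2} and Heller \cite{He} for categories with weak colimits, by Neeman \cite{Ne} and Krause \cite{Kr} for triangulated categories, and by Lurie \cite[Theorem 1.4.1.2]{HA} and Nguyen--Raptis--Schrade \cite[Section 5]{NRS1} for homotopy categories of $\infty$-categories. All of them rely on a set of \emph{weak generators}, that is, objects which jointly detect isomorphisms, together with some form of compactness.

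The theorem is false for unpointed spaces. Freyd and Heller \cite{FH} obtained a counterexample from a non-split homotopy idempotent on the classifying space of Thompson's group $F$, and Heller \cite{He} gave a second one. Arlin and Christensen \cite{AC} proved that the homotopy category of spaces has no set of weak generators. On the other hand, Nguyen, Raptis, and Schrade \cite[Corollary 4.3.2]{NRS2} showed that the homotopy $n$-category $\h_n\C$ of any presentable $\infty$-category $\C$ satisfies Brown representability if $n \geq 2$. For $n=1$, their result requires $\C$ to be stable.

\medskip

This leaves the case with which the subject began: the ordinary homotopy category $\h(\C)$ of an unstable homotopy theory. Which half-exact functors on $\h(\C)$ are representable, and for which $\C$ are all of them representable? Our first result answers the first question for every presentable $\C$. It is proved in \textbf{Section \ref{sec:reduction}}, after some preparations in \textbf{Section \ref{sec:half-exact}}. We write $K \otimes A$ for the tensor of an object $A$ with a space $K$.

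\begin{theorem*}[Theorem \ref{graphs}]
Let $\C$ be a presentable $\infty$-category, generated under colimits by a set $\G$. A half-exact functor $\Phi \colon \h(\C)^{\op} \to \Set$ is representable if and only if, for every $A \in \G$, the functor $K \mapsto \Phi(K \otimes A)$ on the homotopy category of graphs is represented by a groupoid.
\end{theorem*}

We also prove that Brown representability descends along conservative left adjoints (Theorem \ref{descent}). Together, these results show that Brown representability for $\h(\C)$ depends only on the class of spaces which occur as mapping spaces in $\C$. More precisely, it is equivalent to Brown representability for an associated Bousfield localization of unpointed spaces (Corollary \ref{mapping_spaces}).

Our main result identifies what must be present in these mapping spaces when the theorem fails. It uses the following property of groups, which is based on a notion of Burago, Ivanov, and Polterovich \cite{BIP}.

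\begin{definition*}[Definition \ref{displaceable_def}]
A group $P$ is \emph{displaceable} if for every finitely generated subgroup $H \leq P$ and every $m \geq 1$, there is $t \in P$ such that the subgroups $H, tHt^{-1}, \ldots, t^mHt^{-m}$ commute with one another.
\end{definition*}

Abelian groups are trivially displaceable. A basic non-abelian example is the commutator subgroup of $F$.

\begin{theorem*}[Theorem \ref{main}]
Let $\C$ be a presentable $\infty$-category, generated under colimits by a set $\G$.
\begin{enumerate}
\item Suppose that for all $A \in \G$ and $Y \in \C$, no fundamental group of $\map_{\C}(A,Y)$ contains a non-abelian displaceable subgroup. Then $\h(\C)$ satisfies Brown representability.
\item Suppose that $\h(\C)$ satisfies Brown representability. Then every map $BF \to \map_{\C}(A,Y)$ has abelian image on fundamental groups.
\end{enumerate}
\end{theorem*}

Part (2) is the argument of Freyd and Heller, carried over to $\C$. The new content is (1), which says that \emph{every} failure of Brown representability produces a group that resembles theirs. It assumes neither weak generators nor compactness. Its hypothesis holds if the fundamental groups in question have no non-trivial perfect subgroups, or are residually finite, or satisfy a law. The abelian case already includes Brown's original theorem and the theorem for presentable stable $\infty$-categories.

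The proof is given in \textbf{Section \ref{sec:displacement}}. Brown's construction produces a space which represents a given functor on finite complexes. If the functor is not representable, then such a space can always be enlarged so that its fundamental group acquires a non-abelian centralizer. A transfinite induction shows that elements of deeper and deeper centralizers can be displaced more and more often. Since all these spaces have the same conjugacy classes of finite tuples, the displacements take place in a single group. The method has the following consequences.

\begin{corollary*}[Corollaries \ref{unpointed} and \ref{group_valued}]
\leavevmode
\begin{enumerate}
\item A half-exact functor on the homotopy category of unpointed spaces is representable if it inverts the plus-construction $K \to K^+$ of every space $K$. In particular, this applies if it inverts integral homology equivalences.
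\item For every presentable $\infty$-category $\C$, every group-valued half-exact functor on $\h(\C)$ is representable.
\end{enumerate}
\end{corollary*}

Thus Brown's theorem holds without base points in every homological localization of spaces. Part (2) is essentially classical for spaces, but it also applies, for example, to every $\infty$-topos and to unstable motivic homotopy theory.

In \textbf{Section \ref{sec:examples}}, we show that weak generators, which underlie the earlier theorems, are logically independent of Brown representability.

\begin{theorem*}[Theorem \ref{independence}]
There are presentable $\infty$-categories $\C_1$, $\C_2$, $\C_3$ with the following properties:
\begin{enumerate}
\item $\h(\C_1)$ satisfies Brown representability, but has no set of weak generators.
\item $\h(\C_2)$ has a set of weak generators, but does not satisfy Brown representability.
\item Idempotents split in $\h(\C_3)$ and $F$ embeds in no fundamental group of a mapping space of $\C_3$, but $\h(\C_3)$ does not satisfy Brown representability.
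\end{enumerate}
\end{theorem*}

By (3), the necessary condition in Theorem \ref{main} is not sufficient. We do not claim that the sufficient condition is necessary, and we do not obtain an exact criterion in terms of forbidden subgroups.

\medskip

\noindent \textbf{Conventions and terminology.} We fix a Grothendieck universe, and $\Set$ denotes the category of small sets. Our reference for $\infty$-categories is \cite{HTT}. We write $\Spc$ for the $\infty$-category of small unpointed spaces and $[X,Y]$ for $\pi_0 \map(X,Y)$. A set of objects \emph{generates} $\C$ if its closure under small colimits is $\C$. A \emph{graph} is a CW complex of dimension at most one, possibly infinite or disconnected. Groupoids are identified with $1$-truncated spaces, and tuples in a group are always conjugated simultaneously.

Thompson's group is
$$F = \langle x_0, x_1, \ldots \mid x_i^{-1}x_jx_i = x_{j+1} \text{ for } i<j \rangle.$$
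We will use that $F$ is generated by $x_0$ and $x_1$, that it is non-abelian while all its proper quotients are abelian, and that $[F,F]$ contains a copy of $F \times F$ (see \cite[Sections 3 and 4]{CFP}).

\section{Half-exact functors} \label{sec:half-exact}

\subsection{Recollections} Throughout this subsection, $\C$ is a presentable $\infty$-category.

\begin{definition}
A functor $\Phi \colon \h(\C)^{\op} \to \Set$ is \emph{half-exact} if it has the following properties.
\begin{enumerate}
\item[(B1).] The map $\Phi(\coprod_j X_j) \to \prod_j \Phi(X_j)$ is bijective for every small family $(X_j)$.
\item[(B2).] The map $\Phi(X_1 \sqcup_{X_0} X_2) \to \Phi(X_1) \times_{\Phi(X_0)} \Phi(X_2)$ is surjective for every pushout in $\C$.
\end{enumerate}
We say that $\h(\C)$ \emph{satisfies Brown representability} if all half-exact functors on it are representable.
\end{definition}

This is the case $n=1$ of \cite[Definition 4.1.1]{NRS2}, because a pushout in $\C$ is a weak pushout in $\h(\C)$, and any two weak pushouts of a span factor through each other. The composite of a half-exact functor with a colimit-preserving functor is again half-exact. In particular, each $A \in \C$ gives a half-exact functor
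$$\Phi_A \colon \h(\Spc)^{\op} \to \Set, \qquad K \mapsto \Phi(K \otimes A).$$

Fix a half-exact functor $\Phi$. A \emph{pair} $(X,x)$ consists of an object $X \in \C$ and an element $x \in \Phi(X)$. A \emph{morphism of pairs} $(X,x) \to (X',x')$ is a homotopy class of maps $f \colon X \to X'$ with $f^*x' = x$.

\begin{lemma} \label{gluing}
\leavevmode
\begin{enumerate}
\item Every small family of pairs admits morphisms to a common pair.
\item Let $(X,x)$ be a pair and let $f_j, g_j \colon Z_j \to X$ be a small family of parallel maps with $f_j^*x = g_j^*x$. Then there is a morphism of pairs $h \colon (X,x) \to (X',x')$ with $hf_j \simeq hg_j$ for all $j$.
\item For every sequence of morphisms $(X_0,x_0) \to (X_1,x_1) \to \cdots$, there is an element of $\Phi(\colim_n X_n)$ which restricts to $x_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the coproduct. In (2), we may assume by (B1) that there is a single parallel pair $Z \rightrightarrows X$. Let $X'$ be the pushout of $X \leftarrow Z \sqcup Z \to Z$ and apply (B2). The colimit in (3) is a pushout of this form, with $Z = X = \coprod_n X_n$.
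\end{proof}

\begin{lemma}[Criterion A] \label{criterionA}
Let $(X,x)$ be a pair. Suppose that every morphism $(X,x) \to (X',x')$ can be followed by a morphism $(X',x') \to (X'',x'')$ so that the composite $X \to X''$ is an equivalence. Then $(X,x)$ represents $\Phi$.
\end{lemma}
\begin{proof}
We show that $[Z,X] \to \Phi(Z)$, $f \mapsto f^*x$, is bijective. For surjectivity, apply the hypothesis to $(X,x) \to (X \sqcup Z, (x,z))$, where $z \in \Phi(Z)$. For injectivity, apply it to the morphism $h$ of Lemma \ref{gluing}(2).
\end{proof}

\subsection{Finitely universal pairs} Let $\I$ be a small $\infty$-category, let $\PP(\I)$ be the $\infty$-category of presheaves of spaces on $\I$, and let $A_i$ be the presheaf represented by $i \in \I$. Thus $[L \otimes A_i, X] = [L, X(i)]$ for every space $L$. We fix a half-exact functor $\Phi$ on $\h(\PP(\I))$. For $v \colon L \to X(i)$ and $x \in \Phi(X)$, we write $v^*x \in \Phi(L \otimes A_i)$ for the pullback of $x$ along the adjoint of $v$. The case $\I = \ast$ is that of spaces.

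\begin{definition}
A pair $(X,x)$ is \emph{finitely universal} if the map
$$[L, X(i)] \to \Phi(L \otimes A_i), \qquad v \mapsto v^*x,$$
is bijective for every $i \in \I$ and every finite CW complex $L$.
\end{definition}

The next lemma is Brown's construction \cite{Br, Br2}. The one after it is the form of Whitehead's theorem for free homotopy classes found in \cite[Theorem 1]{MMS}.

\begin{lemma} \label{brown_construction}
Every pair admits a morphism to a finitely universal pair.
\end{lemma}
\begin{proof}
By Lemma \ref{gluing}(1), the given pair maps to a pair $(X_0,x_0)$ for which all the maps in the definition are surjective. Given $(X_n,x_n)$, obtain $(X_{n+1},x_{n+1})$ by applying Lemma \ref{gluing}(2) to all parallel maps $L \otimes A_i \rightrightarrows X_n$, with $L$ finite, along which $x_n$ has equal pullbacks. The objects $L \otimes A_i$ are compact, so the pair provided by Lemma \ref{gluing}(3) is finitely universal.
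\end{proof}

\begin{lemma} \label{whitehead}
Let $f \colon (X,x) \to (X',x')$ be a morphism of pairs, where $(X,x)$ is finitely universal.
\begin{enumerate}
\item Each map $f(i) \colon X(i) \to X'(i)$ is injective on $\pi_n$, for all $n \geq 1$ and all base points.
\item Suppose that $(X',x')$ is also finitely universal and that each $f(i)$ is surjective on $\pi_1$ for all base points. Then $f$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Suppose that $\alpha \colon S^n \to X(i)$ becomes null-homotopic in $X'(i)$, and let $c$ be the constant map at its base point. Then $\alpha^*x = c^*x$. So $\alpha$ is freely homotopic to $c$, and is therefore trivial in $\pi_n$.

(2): The map $f(i)$ is bijective on $\pi_0$ and on free homotopy classes of maps from $S^n$. Hence every element of $\pi_n X'(i)$ is obtained from an element in the image of $f(i)_*$ by the action of $\pi_1 X'(i)$. By assumption, this image is invariant under the action. So $f(i)$ is surjective on $\pi_n$, and it is injective by (1).
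\end{proof}

\section{Reduction to spaces} \label{sec:reduction}

\subsection{Detecting representability on graphs}

\begin{theorem} \label{graphs}
Let $\C$ be a presentable $\infty$-category generated by a set $\G$, and let $\Phi$ be a half-exact functor on $\h(\C)$. The following are equivalent:
\begin{enumerate}
\item $\Phi$ is representable.
\item For every $A \in \G$, the functor $\Phi_A$ on $\h(\Spc)$ is representable.
\item For every $A \in \G$, there is a groupoid $B$ such that $\Phi_A$ and $[-,B]$ have isomorphic restrictions to the full subcategory of $\h(\Spc)$ spanned by the graphs.
\end{enumerate}
\end{theorem}

We first treat the case of presheaves.

\begin{proposition} \label{presheaves}
Let $\Phi$ be a half-exact functor on $\h(\PP(\I))$. Suppose that for every $i \in \I$ there is a space $B_i$ such that $\Phi_{A_i}$ and $[-,B_i]$ have isomorphic restrictions to graphs. Then $\Phi$ is representable.
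\end{proposition}
\begin{proof}
Fix such isomorphisms. For each $i$, choose a graph $\Gamma_i$ and a map $\gamma_i \colon \Gamma_i \to B_i$ which is bijective on $\pi_0$ and surjective on all fundamental groups. Let $u_i \in \Phi(\Gamma_i \otimes A_i)$ correspond to $\gamma_i$. Choose a finitely universal pair $(X,x)$ which receives a morphism from every $(\Gamma_i \otimes A_i, u_i)$. By Lemmas \ref{criterionA} and \ref{brown_construction}, it suffices to show that every morphism from $(X,x)$ to a finitely universal pair $(X',x')$ is an equivalence. By Lemma \ref{whitehead}, it is enough to show that each composite
$$v \colon \Gamma_i \to X(i) \to X'(i)$$
is bijective on $\pi_0$ and surjective on all fundamental groups.

For a graph $\Delta$ and a map $w \colon \Delta \to X'(i)$, let $\theta(w) \in [\Delta, B_i]$ correspond to $w^*x'$. The map $\theta$ is natural in $\Delta$, it is bijective for finite $\Delta$, and $\theta(v) = \gamma_i$. Taking $\Delta = \ast$, we see that $v$ is bijective on $\pi_0$.

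Let $k$ be a vertex of $\Gamma_i$ and let $g$ be a loop in $X'(i)$ at $v(k)$. Attach a circle $s$ to $\Gamma_i$ at $k$ and consider the map $w = (v,g) \colon \Gamma_i \vee S^1 \to X'(i)$. The class $\theta(w)$ is represented by an extension of $\gamma_i$. Since $\gamma_i$ is surjective on $\pi_1$, we have $\theta(w) = \gamma_i \rho$ for some retraction $\rho \colon \Gamma_i \vee S^1 \to \Gamma_i$. The loop $\ell = s \cdot \rho(s)^{-1}$ is killed by $\rho$. Hence $\theta$ takes the same value on $w\ell$ and on the constant loop at $v(k)$. So $w\ell$ is null-homotopic, which means that $g = v_*\rho(s)$ in $\pi_1(X'(i), v(k))$.
\end{proof}

\noindent \textbf{Proof of Theorem \ref{graphs}.} If $X$ represents $\Phi$, then $\map_{\C}(A,X)$ represents $\Phi_A$, and its fundamental groupoid represents $\Phi_A$ on graphs. Thus (1) $\Rightarrow$ (2) $\Rightarrow$ (3). Proposition \ref{presheaves} for $\I = \ast$ gives (3) $\Rightarrow$ (2).

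Assume (2), and let $\mathcal{T}$ be the class of objects $A \in \C$ for which $\Phi_A$ is representable. We claim that $\mathcal{T}$ is closed under small colimits. Let $D \colon \I \to \C$ be a small diagram with values in $\mathcal{T}$, and let $\Lambda \colon \PP(\I) \to \C$ be its colimit-preserving extension. Then $(\Phi\Lambda)_{A_i} \cong \Phi_{D(i)}$, so $\Phi\Lambda$ is represented by some $Y$, by Proposition \ref{presheaves}. Put $E = \colim_i A_i \in \PP(\I)$. Since $\Lambda E \simeq \colim D$, we obtain
$$\Phi_{\colim D}(K) \cong \Phi\Lambda(K \otimes E) \cong [K, \map(E,Y)].$$
This proves the claim. It follows that $\mathcal{T}$ contains every object of $\C$.

The last step is as in \cite[Proposition 4.1.9]{NRS2}. Choose a localization $\Lambda \colon \PP(\I) \to \C$ with fully faithful right adjoint $\iota$ \cite[Theorem 5.5.1.1]{HTT}. By Proposition \ref{presheaves} again, $\Phi\Lambda$ is represented by some $Y$. This functor inverts the unit $Y \to \iota\Lambda Y$, so the unit has a retraction up to homotopy. Hence $Y$ is local, say $Y \simeq \iota X$, and
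$$\Phi(Z) \cong \Phi\Lambda(\iota Z) \cong [\iota Z, \iota X] \cong [Z,X]$$
naturally in $Z$. \qed

\begin{remark}
Condition (3) suggests why the case $n=1$ is exceptional. For a functor on $\h_n\C$ with values in $(n-1)$-truncated spaces, where $n \geq 2$, the fundamental groupoid of its value at $A$ is a candidate for $B$. A set-valued functor comes with no such datum.
\end{remark}

\subsection{Ascent and descent}

\begin{theorem} \label{descent}
Let $\C$, $\C_j$, and $\D$ be presentable $\infty$-categories.
\begin{enumerate}
\item Let $\Lambda_j \colon \C_j \to \D$ be a small family of colimit-preserving functors whose images together generate $\D$. If every $\h(\C_j)$ satisfies Brown representability, then so does $\h(\D)$.
\item Let $\Lambda \colon \C \to \D$ be a conservative colimit-preserving functor. If $\h(\D)$ satisfies Brown representability, then so does $\h(\C)$.
\end{enumerate}
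\end{theorem}
\begin{proof}
(1): Let $\Phi$ be half-exact on $\h(\D)$. Each $\Phi\Lambda_j$ is representable, and therefore so is $\Phi_{\Lambda_j A} \cong (\Phi\Lambda_j)_A$ for every $A \in \C_j$. Now apply Theorem \ref{graphs}.

\smallskip

(2): Let $\Phi$ be half-exact on $\h(\C)$. By Lemma \ref{gluing}, the large category of pairs for $\Phi$ is filtered. Moreover, any small family of morphisms out of a pair can be continued to a common pair so that all the composites agree. For $Z \in \D$, define
$$\Psi(Z) = \colim_{(X,x)} \ [Z, \Lambda X].$$
This set is small. Indeed, choose $\kappa$ so that $\C$ is $\kappa$-accessible and $Z$ is $\kappa$-compact. Then every map $Z \to \Lambda X$ factors through $\Lambda X'$ for some $\kappa$-compact object $X'$ over $X$.

Any small family of elements of values of $\Psi$ can be represented at a single pair, and any small family of equalities between them holds at a single later pair. Since each functor $[-,\Lambda X]$ is half-exact, it follows that $\Psi$ is half-exact. So $\Psi \cong [-,W]$ for some $W \in \D$. This isomorphism is induced by maps $c_X \colon \Lambda X \to W$, one for each pair $(X,x)$, which are compatible with morphisms of pairs up to homotopy.

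We claim that every pair maps to a pair $(X,x)$ for which $c_X$ is an equivalence. The element $\id_W$ is represented at some pair. So the given pair maps to a pair $(X_0,x_0)$ for which $c_0 = c_{X_0}$ has a homotopy section $s_0$. The self-maps $\id$ and $s_0c_0$ of $\Lambda X_0$ define the same element of $\Psi(\Lambda X_0)$. Hence there is a morphism $f_0 \colon (X_0,x_0) \to (X_1,x_1)$ with $\Lambda f_0 \simeq s_1 c_0$, where $s_1 = \Lambda f_0 \circ s_0$ is a homotopy section of $c_1 = c_{X_1}$. Repeat this construction, and let $(X,x)$ be the pair obtained from the resulting sequence by Lemma \ref{gluing}(3). Then $\Lambda X$ is the colimit of
$$\Lambda X_0 \xrightarrow{c_0} W \xrightarrow{s_1} \Lambda X_1 \xrightarrow{c_1} W \xrightarrow{s_2} \Lambda X_2 \to \cdots.$$
The composites $c_n s_n$ are equivalences, so $W \xrightarrow{s_1} \Lambda X_1 \to \Lambda X$ is an equivalence. Its composite with $c_X$ is homotopic to the identity. This proves the claim.

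Finally, a morphism between two pairs as in the claim is inverted by $\Lambda$, so it is an equivalence. By Lemma \ref{criterionA}, any such pair represents $\Phi$.
\end{proof}

Let $\C$ be presentable and generated by a set $\G$. Call a map of spaces $f$ a \emph{$\C$-equivalence} if $f \otimes A$ is an equivalence for all $A \in \C$, or equivalently for all $A \in \G$. This means that $\map(f,M)$ is an equivalence whenever $M$ is a mapping space of $\C$. The $\C$-equivalences are the maps inverted by the colimit-preserving functor
$$\Spc \to \prod_{A \in \G} \C, \qquad K \mapsto (K \otimes A)_{A \in \G}.$$
Hence they are the equivalences of an accessible localization $\Spc_{\C}$ of $\Spc$ \cite[Propositions 5.5.4.15 and 5.5.4.16]{HTT}.

\begin{corollary} \label{mapping_spaces}
$\h(\C)$ satisfies Brown representability if and only if $\h(\Spc_{\C})$ does. In particular, this property depends only on the class of mapping spaces of $\C$.
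\end{corollary}
\begin{proof}
The functors $- \otimes A$ induce colimit-preserving functors $\Spc_{\C} \to \C$ whose images generate $\C$. So the ``if'' part follows from Theorem \ref{descent}(1). Conversely, if $\h(\C)$ satisfies Brown representability, then so does $\h(\prod_{\G} \C)$, by Theorem \ref{descent}(1) applied to the left adjoints of the projections. The induced functor $\Spc_{\C} \to \prod_{\G} \C$ is conservative, so Theorem \ref{descent}(2) applies.
\end{proof}

\begin{example}
If $\C$ is the $\infty$-category of spectra, then $\Spc_{\C}$ is Bousfield's localization of spaces at integral homology \cite{Bo}.
\end{example}

\section{Displacement and Brown representability} \label{sec:displacement}

\subsection{Displaceable groups}

\begin{definition} \label{displaceable_def}
Let $H$ be a subgroup of a group $P$ and let $m \geq 1$. An element $t \in P$ is an \emph{$m$-displacement} for $H$ if $t^jHt^{-j}$ commutes elementwise with $H$ for $1 \leq j \leq m$. The group $P$ is \emph{displaceable} if every finitely generated subgroup has an $m$-displacement in $P$ for every $m$.
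\end{definition}

A subgroup with an $m$-displacement is called \emph{strongly $m$-displaceable} in \cite{BIP}. Displaceability is implied by the property of having commuting $\mathbb{Z}$-conjugates, and it implies the property of having commuting conjugates; see \cite{CFLM} for these notions. Examples are $[F,F]$ and the finitary symmetric group on an infinite set. Quotients of displaceable groups are displaceable.

The following proposition uses two standard devices: the commutator trick from the theory of transformation groups, and the evaluation of a word in a wreath product.

\begin{proposition} \label{displaceable_properties}
Let $P$ be a non-abelian displaceable group.
\begin{enumerate}
\item $[P,P]$ is non-trivial, perfect, and displaceable.
\item $P$ satisfies no non-trivial law.
\end{enumerate}
Consequently, if every non-trivial subgroup of a group $G$ has a non-trivial quotient which satisfies a non-trivial law, then $G$ contains no non-abelian displaceable subgroup.
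\end{proposition}
\begin{proof}
(1): Let $H \leq P$ be finitely generated, let $a \in P$, and let $s$ be a $1$-displacement for $\langle H,a \rangle$. Then $a' = a \cdot sa^{-1}s^{-1}$ lies in $[P,P]$, and conjugation by $a'$ agrees with conjugation by $a$ on $\langle H,a \rangle$. If $a$ is an $m$-displacement for $H$, then so is $a'$. Hence $[P,P]$ is displaceable. Applying the same replacement first to $a$ and then to $b$, we see that every commutator $[a,b]$ is a commutator of two elements of $[P,P]$.

\smallskip

(2): We show that every non-empty reduced word $w = z_{i_1}^{\epsilon_1} \cdots z_{i_n}^{\epsilon_n}$, where $\epsilon_\ell = \pm 1$ and $i_\ell \geq 0$, takes a non-central value on $P$. We use induction on the difference between $n$ and the number of distinct letters of $w$. If no letter is repeated, substitute a non-central element for one letter and $1$ for the others.

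Otherwise, put $p_\ell = \sum_{k \leq \ell} \epsilon_k 2^{i_k}$. Let $q_\ell = p_{\ell-1}$ if $\epsilon_\ell = 1$, and let $q_\ell = p_\ell$ if $\epsilon_\ell = -1$. Consider the word
$$w' = z_{i_1,-q_1}^{\epsilon_1} \cdots z_{i_n,-q_n}^{\epsilon_n}$$
in new letters $z_{i,j}$. It is reduced of length $n$. Choose $\ell < \ell'$ with $i_\ell = i_{\ell'}$ and with $\ell' - \ell$ minimal. Since $w$ is reduced, $q_{\ell'} - q_\ell$ is a non-empty signed sum of distinct powers of $2$, so it is not zero. Thus $w'$ has more distinct letters than $w$.

By induction, there are $h_{i,j} \in P$, almost all trivial, such that $v = w'(h_{i,j})$ does not commute with some $c \in P$. Let $H$ be generated by $c$ and the $h_{i,j}$. Let $t$ be an $m$-displacement for $H$, with $m$ so large that the finitely many conjugates $t^jHt^{-j}$ appearing below commute with one another. Put $g_i = (\prod_j t^j h_{i,j} t^{-j})\, t^{2^i}$. Moving the powers of $t$ to the right gives
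$$w(g_i) = \Big(\prod_j t^j v_j t^{-j}\Big)\, t^{p_n}, \qquad \text{where } v_j \in H \text{ and } v_0 = v.$$
If $p_n = 0$, this element does not commute with $c$. If $p_n \neq 0$, it conjugates the non-abelian group $H$ onto a subgroup which commutes with $H$. In both cases it is not central.

\smallskip

For the last assertion, note that every non-trivial quotient of $[P,P]$ is non-abelian and displaceable by (1), and so it satisfies no non-trivial law by (2).
\end{proof}

\subsection{A criterion for representability on spaces} The following lemma is the main step in the proof of the representability theorem.

\begin{lemma}[Criterion B] \label{criterionB}
Let $\Phi$ be a half-exact functor on $\h(\Spc)$. Suppose that there is a finitely universal pair $(K,x)$ such that no fundamental group of $K$ contains a non-abelian displaceable subgroup. Then $\Phi$ is representable.
\end{lemma}
\begin{proof}
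We assume that $\Phi$ is not representable and find such a subgroup in every finitely universal pair.

For $p \in \Phi(\ast)$, a \emph{$p$-model} is a finitely universal pair $(K,x)$ together with a base point $k \in K$ such that $k^*x = p$. We write $G(K) = \pi_1(K,k)$. An \emph{extension} of $K$ is a $p$-model $K'$ together with a pointed map $K \to K'$ which is a morphism of pairs. By Lemma \ref{whitehead}(1), we may then regard $G(K)$ as a subgroup of $G(K')$. We will use two facts.
\begin{enumerate}
\item[(E1).] Every small family of $p$-models has a common extension. Every sequence of successive extensions has a common extension which is compatible with the maps in the sequence.
\item[(E2).] Let $K'$ be an extension of $K$. Every finite tuple in $G(K')$ is conjugate to a tuple in $G(K)$. Two finite tuples in $G(K)$ which are conjugate in $G(K')$ are conjugate in $G(K)$.
\end{enumerate}
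For (E1), form the wedge or the colimit, equip it with an element of $\Phi$ using (B1)--(B2) or Lemma \ref{gluing}(3), and apply Lemma \ref{brown_construction}. For (E2), let $R_n$ be a wedge of $n$ circles. In any $p$-model, the conjugacy classes of $n$-tuples correspond bijectively to the elements of $\Phi(R_n)$ which restrict to $p$.

\smallskip

\noindent \emph{Step 1: Absorbing extensions.} We show that every $p$-model $K$ has an extension $K^{\sharp}$ with the following property:
\begin{enumerate}
\item[($\sharp$)] For every extension $K'$ of $K^{\sharp}$ and every finite tuple $T$ in $G(K')$, there are an extension $K''$ of $K'$ and an element $s \in G(K'')$ such that $s$ centralizes $G(K)$ and $sTs^{-1}$ lies in $G(K^{\sharp})$.
\end{enumerate}
Take a copy of $K \vee R_n$ for every $n$ and every $y \in \Phi(K \vee R_n)$ which restricts to $x$. Glue all these copies along $K$. By (B1)--(B2), the resulting space carries an element of $\Phi$ which restricts to each $y$. Map this pair to a finitely universal pair $K^{\sharp}$.

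Let $(K',x')$ and $T$ be given, and let $j \colon K \to K'$ be the composite map. The map $(j,T) \colon K \vee R_n \to K'$ pulls $x'$ back to one of the elements $y$. The corresponding copy of $K \vee R_n$ gives a second map $(j,T^{\sharp})$ with the same pullback, where $T^{\sharp}$ lies in $G(K^{\sharp})$. By Lemmas \ref{gluing}(2) and \ref{brown_construction}, the two maps become freely homotopic in an extension $K''$ of $K'$. So the induced homomorphisms to $G(K'')$ are conjugate. A conjugating element centralizes $G(K)$ and takes $T$ to $T^{\sharp}$.

\smallskip

\noindent \emph{Step 2: Non-abelian centralizers.} Call a $p$-model $K$ \emph{maximal} if $G(K') = G(K)$ for every extension $K'$. Suppose that there is a maximal $p$-model for every $p \in \Phi(\ast)$, and choose a finitely universal pair which receives morphisms from all of these. Every morphism from this pair to a finitely universal pair is surjective on all fundamental groups, hence an equivalence by Lemma \ref{whitehead}(2). Then $\Phi$ is representable by Lemma \ref{criterionA}, contrary to our assumption. So we can fix $p$ for which no maximal $p$-model exists. From now on, ``model'' means ``$p$-model''.

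We claim that every model $K$ has an extension in which the centralizer of $G(K)$ is non-abelian. Suppose that this centralizer is abelian in all extensions of $K$. Let $K'$ be an extension of $K^{\sharp}$ and let $z \in G(K')$ centralize $G(K)$. Apply ($\sharp$) to $z$. The element $s$ commutes with $z$, so $z \in G(K^{\sharp})$. Thus, in every extension of $K^{\sharp}$, the centralizer of $G(K)$ is contained in $G(K^{\sharp})$. Now apply ($\sharp$) to an arbitrary $g \in G(K')$. Both $s$ and $sgs^{-1}$ lie in $G(K^{\sharp})$, and therefore so does $g$. Hence $K^{\sharp}$ is maximal, which is a contradiction.

\smallskip

\noindent \emph{Step 3: An ordinal rank.} For a group $G$, we define a decreasing sequence of sets $D_\alpha(G)$ of finite tuples in $G$, indexed by the small ordinals. The set $D_0(G)$ consists of all finite tuples, and at limit ordinals we take intersections. A tuple $T$ belongs to $D_{\alpha+1}(G)$ if $T \in D_\alpha(G)$ and if, for every $m \geq 1$, there is an $m$-displacement $t \in G$ for $\langle T \rangle$ with $(T,t) \in D_\alpha(G)$. These sets are invariant under conjugation.

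Let $K'$ be an extension of $K$, and let $T$ be a tuple in $G(K)$. We claim that
\begin{equation} \label{rank_invariance}
T \in D_\alpha(G(K)) \quad \Longleftrightarrow \quad T \in D_\alpha(G(K')).
\end{equation}
This follows by induction on $\alpha$, once we know that every tuple $(T,t')$ with $t' \in G(K')$ is conjugate to a tuple $(T,t)$ with $t \in G(K)$. By (E2), $(T,t')$ is conjugate to some tuple $(T_1,t_1)$ in $G(K)$, and $T_1$ is conjugate to $T$ inside $G(K)$. This gives $t$.

\smallskip

\noindent \emph{Step 4: Centralizers have arbitrarily large rank.} We construct models $K_\alpha$, for all small ordinals $\alpha$, with the following property: \emph{if $K'$ is an extension of $K_\alpha$, then every finite tuple in $G(K')$ which centralizes $G(K_\alpha)$ belongs to $D_\alpha(G(K'))$.}

Let $K_0$ be any model. For a limit ordinal $\alpha$, let $K_\alpha$ be a common extension of the $K_\beta$, $\beta < \alpha$. No compatibility between the maps $K_\beta \to K_\alpha$ is needed here. Given $K_\alpha$, put
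$$K^0 = K_\alpha, \qquad K^{j+1} = (K^j)^{\sharp}, \qquad G^j = G(K^j),$$
and let $K_{\alpha+1}$ be a common extension of this sequence as in (E1).

Let $K'$ be an extension of $K_{\alpha+1}$, and let $T$ be a finite tuple in $G(K')$ which centralizes $G(K_{\alpha+1})$. Then $T$ centralizes every $G^j$, and in particular $T \in D_\alpha(G(K'))$. Fix $m \geq 1$. We need an $m$-displacement $t$ for $\langle T \rangle$ with $(T,t) \in D_\alpha(G(K'))$. By Step 3, it suffices to find $t$ in an extension of $K'$, so we will enlarge $K'$ finitely many times without further comment.

For $0 \leq i \leq m$, property ($\sharp$) for $K^{2i}$ gives an element $r_i$ which centralizes $G^{2i}$ and for which $T_i = r_iTr_i^{-1}$ lies in $G^{2i+1}$. Since $T$ centralizes $G^{2i}$, we conclude that
\begin{equation} \label{tuples}
T_i \text{ lies in } G^{2i+1} \text{ and centralizes } G^{2i}.
\end{equation}
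For $0 \leq i < m$, the element $r_{i+1}r_i^{-1}$ centralizes $G^{2i}$ and conjugates $T_i$ to $T_{i+1}$. By ($\sharp$) for $K^{2i+3}$, we can conjugate it into $G^{2i+4}$ by an element which centralizes $G^{2i+3}$. Since $G^{2i+3}$ contains $G^{2i}$, $T_i$, and $T_{i+1}$, the resulting element $s_i$ satisfies
\begin{equation} \label{conjugators}
s_i \in G^{2i+4}, \qquad s_i \text{ centralizes } G^{2i}, \qquad s_iT_is_i^{-1} = T_{i+1}.
\end{equation}
By \eqref{tuples} and \eqref{conjugators}, the element $s_i$ centralizes $T_j$ if $j < i$, and also if $j \geq i+2$. Therefore the product $t = s_0s_1 \cdots s_{m-1}$ satisfies
$$tT_it^{-1} = T_{i+1} \qquad \text{for } 0 \leq i < m.$$
By \eqref{tuples}, $T_j$ commutes with $T_0$ for $j \geq 1$. So $t$ is an $m$-displacement for $\langle T_0 \rangle$. Moreover, $(T_0,t)$ centralizes $G^0 = G(K_\alpha)$, so it belongs to $D_\alpha(G(K'))$. Conjugating by $r_0^{-1}$ gives the required displacement for $\langle T \rangle$. Hence $T \in D_{\alpha+1}(G(K'))$.

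\smallskip

\noindent \emph{Step 5: Conclusion.} Let $(K,x)$ be any finitely universal pair. Choose a base point which makes it a model, and put $G = G(K)$. Since $G$ is small, there is a small ordinal $\alpha$ with $D_\alpha(G) = D_{\alpha+1}(G)$. Apply Step 2 to a common extension of $K$ and $K_\alpha$. This gives a further extension $K'$ and two non-commuting elements of $G(K')$ which centralize $G(K_\alpha)$. By Step 4, they form a tuple in $D_\alpha(G(K'))$. By (E2) and \eqref{rank_invariance}, we obtain a tuple $T^0 \in D_\alpha(G)$ which generates a non-abelian group.

Since $D_\alpha(G) = D_{\alpha+1}(G)$, we can choose recursively tuples
$$T^m = (T^{m-1}, t_m) \in D_\alpha(G), \qquad m \geq 1,$$
where $t_m$ is an $m$-displacement for $\langle T^{m-1} \rangle$. The union of the subgroups $\langle T^m \rangle$ is a non-abelian displaceable subgroup of $G$.
\end{proof}

\subsection{The representability theorem and its consequences}

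\begin{theorem} \label{main}
Let $\C$ be a presentable $\infty$-category generated by a set $\G$.
\begin{enumerate}
\item Suppose that for all $A \in \G$ and $Y \in \C$, no fundamental group of $\map_{\C}(A,Y)$ contains a non-abelian displaceable subgroup. Then $\h(\C)$ satisfies Brown representability.
\item Suppose that idempotents split in $\h(\C)$, as they do if $\h(\C)$ satisfies Brown representability. Then for all $A, Y \in \C$, every map $BF \to \map_{\C}(A,Y)$ has abelian image on fundamental groups.
\end{enumerate}
\end{theorem}
\begin{proof}
For $A \in \C$ and a space $K$, let $\eta \colon K \to \map_{\C}(A, K \otimes A)$ denote the unit map.

\smallskip

(1): Let $\Phi$ be half-exact, let $A \in \G$, and let $(K,x)$ be a finitely universal pair for $\Phi_A$. The map $\eta \otimes A$ has a retraction, given by the counit. So $x$ is the pullback of an element of $\Phi_A(\map_{\C}(A, K \otimes A))$ along $\eta$. By Lemma \ref{whitehead}(1), $\eta$ is injective on fundamental groups. Hence $\Phi_A$ is representable by Lemma \ref{criterionB}, and $\Phi$ is representable by Theorem \ref{graphs}.

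\smallskip

(2): A retract of a representable functor is half-exact, so Brown representability implies that idempotents split. We now follow \cite{FH}. Every map $BF \to \map_{\C}(A,Y)$ factors through $\eta \colon BF \to M = \map_{\C}(A, BF \otimes A)$, so it suffices to consider $\eta$. Put $\Gamma = \pi_1(M, \eta(\ast))$, and write $x_n$ also for $\eta_*(x_n) \in \Gamma$.

The endomorphism $\sigma(x_n) = x_{n+1}$ of $F$ satisfies $\sigma^2(g) = x_0^{-1}\sigma(g)x_0$. Thus $B\sigma$ is a homotopy idempotent, by a homotopy whose track at the base point is $x_0$. Applying the functor $\map_{\C}(A, - \otimes A)$, we obtain a homotopy idempotent $e$ of $M$. By the naturality of $\eta$, the endomorphism $\varphi = \pi_1(e)$ of $\Gamma$ satisfies
$$\varphi(x_n) = x_{n+1}, \qquad \varphi^2(g) = x_0^{-1}\varphi(g)x_0 \quad \text{for all } g \in \Gamma.$$
Since $B\sigma \otimes A$ splits in $\h(\C)$, the idempotent $e$ splits in $\h(\Spc)$. So $\varphi$ factors as $\Gamma \xrightarrow{r} \Gamma' \xrightarrow{i} \Gamma$, where $ri$ is an inner automorphism, say $ri(h) = u^{-1}hu$. The element $y = i(u)$ satisfies
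$$\varphi(y) = y, \qquad \varphi^2(g) = y^{-1}\varphi(g)y \quad \text{for all } g \in \Gamma.$$
Then $x_0^{-1}yx_0 = \varphi^2(y) = y$. Applying $\varphi$, we see that $y$ commutes with $x_1$. It follows that $x_2 = \varphi^2(x_0) = y^{-1}x_1y = x_1$ in $\Gamma$. So $x_0$ and $x_1$ commute in $\Gamma$.
\end{proof}

\begin{corollary} \label{concrete}
Let $\C$ be a presentable $\infty$-category generated by a set $\G$. Suppose that each fundamental group of $\map_{\C}(A,Y)$, for $A \in \G$ and $Y \in \C$, has no non-trivial perfect subgroup, or is residually finite, or satisfies a non-trivial law. Then $\h(\C)$ satisfies Brown representability. Moreover, a functor from $\h(\C)$ to a locally small category has a right adjoint if and only if it preserves small coproducts and weak pushouts.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition \ref{displaceable_properties} and Theorem \ref{main}(1). The second follows from the first by \cite[Proposition 4.1.3]{NRS2}.
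\end{proof}

\begin{example}
If $A$ is a cogroup object in $\h(\C)$, then the fundamental groups of $\map_{\C}(A,Y)$ are abelian. So Corollary \ref{concrete} applies to pointed connected spaces and to presentable stable $\infty$-categories. It also recovers \cite[Theorem 1.4.1.2]{HA}, without the compactness assumption on the generators.
\end{example}

We write $K \to K^+$ for the plus-construction, taken on each component with respect to the maximal perfect subgroup of the fundamental group. This is the nullification with respect to a single space \cite{BC}. It is therefore an accessible localization, onto the full subcategory $\Spc^+ \subset \Spc$ of spaces whose fundamental groups have no non-trivial perfect subgroups.

\begin{corollary} \label{unpointed}
Every half-exact functor on $\h(\Spc)$ which inverts the maps $K \to K^+$ is representable. The category $\h(\Spc^+)$ satisfies Brown representability, and so does the homotopy category of $E_*$-local unpointed spaces for every spectrum $E$.
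\end{corollary}
\begin{proof}
Let $(K,x)$ be finitely universal for such a functor. Then $x$ extends over $K^+$, so $K \to K^+$ is injective on fundamental groups by Lemma \ref{whitehead}(1). Now apply Proposition \ref{displaceable_properties}(1) and Lemma \ref{criterionB}. The maps $K \to K^+$ are $E_*$-equivalences, so $E_*$-local spaces belong to $\Spc^+$. Hence the other assertions follow from Corollary \ref{concrete} with $\G = \{\ast\}$.
\end{proof}

\begin{corollary} \label{group_valued}
Let $\C$ be a presentable $\infty$-category and let $\Phi$ be a contravariant functor from $\h(\C)$ to groups whose underlying set-valued functor is half-exact. Then $\Phi$ is represented by a group object in $\h(\C)$.
\end{corollary}
\begin{proof}
By Theorem \ref{graphs} and the Yoneda lemma, it suffices to prove that the underlying functor is representable when $\C = \Spc$. Let $(K,x)$ be finitely universal, let $k \in K$, and put $G = \pi_1(K,k)$. Let $R_n$ be a wedge of $n$ circles and let $N_n$ be the kernel of $\Phi(R_n) \to \Phi(\ast)$. Write $c \colon R_n \to K$ for the constant map at $k$. The assignment $T \mapsto (T^*x)(c^*x)^{-1}$ is a bijection from the conjugacy classes of $n$-tuples in $G$ to $N_n$, and it sends $(1,\ldots,1)$ to the identity.

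It follows that the restriction homomorphism $N_2 \to N_1 \times N_1$ has trivial kernel, so it is injective. Thus, for all $g,h \in G$, the tuples $(g,g)$ and $(g,hgh^{-1})$ are conjugate. This forces $g = hgh^{-1}$. So $G$ is abelian, and Lemma \ref{criterionB} applies.
\end{proof}

\section{Weak generators and idempotents} \label{sec:examples}

\subsection{Categories of groupoids} Let $\Sigma$ be a small set of surjective group homomorphisms. Say that a group $G$ is a \emph{$\Sigma$-group} if, for every $q \colon \Gamma \to \Gamma'$ in $\Sigma$, every homomorphism $\Gamma \to G$ factors through $q$. Let $\C_\Sigma \subset \Spc$ be the full subcategory of groupoids all of whose fundamental groups are $\Sigma$-groups. Its objects are the spaces which are local with respect to $S^2 \to \ast$ and the maps $Bq$, $q \in \Sigma$. So $\C_\Sigma$ is presentable, it is generated by the point, and it contains its own mapping spaces.

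\begin{example}
Every variety of groups $\mathcal{V}$ is the class of $\Sigma$-groups for some $\Sigma$. By Theorem \ref{main} and Corollary \ref{concrete}, the homotopy category of groupoids with fundamental groups in $\mathcal{V}$ satisfies Brown representability if and only if $\mathcal{V}$ is not the variety of all groups.
\end{example}

\subsection{Three examples} Recall that a set of objects of $\h(\C)$ is a set of \emph{weak generators} if the functors $[A,-]$, for $A$ in this set, jointly detect isomorphisms.

\begin{theorem} \label{independence}
\leavevmode
\begin{enumerate}
\item The category $\h(\Spc^+)$ satisfies Brown representability, but it has no set of weak generators.
\item Let $\C$ consist of the groupoids in whose fundamental groups every subgroup of cardinality at most $\aleph_1$ is residually countable. Then $\C$ is presentable and $\h(\C)$ has a set of weak generators, but $\h(\C)$ does not satisfy Brown representability.
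\item Let $\C$ consist of the groupoids whose fundamental groups contain no copy of $F$. Then $\C$ is presentable and idempotents split in $\h(\C)$, but $\h(\C)$ does not satisfy Brown representability.
\end{enumerate}
\end{theorem}

The proof of (1) adapts the method of \cite[Section 2]{AC}, which uses infinite symmetric groups, to groups without non-trivial perfect subgroups. The functor used in (3) is a variant of Heller's counterexample \cite{He}.

\begin{proof}
(1): The first assertion is part of Corollary \ref{unpointed}. Given a small set of spaces, choose an infinite regular cardinal $\kappa$ greater than the cardinalities of all their fundamental groups. Let $V$ be the $\mathbb{F}_2$-vector space with basis $(e_\alpha)_{\alpha < \kappa}$, and let $V_\delta$ be the span of the $e_\alpha$ with $\alpha < \delta$. Let $U$ be the group of linear automorphisms $g$ with $ge_\alpha \in e_\alpha + V_\alpha$ for all $\alpha$. The pointwise stabilizers of the $V_\alpha$ form a continuous descending series from $U$ to the trivial group, with abelian factors. So $U$ has no non-trivial perfect subgroup.

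For $\delta < \kappa$, define
\begin{align*}
H_\delta &= \{ g \in U \mid ge_\alpha = e_\alpha \text{ for all } \alpha \geq \delta \}, \\
G_\delta &= \{ g \in U \mid g(e_\alpha + e_\delta) = e_\alpha + e_\delta \text{ for all } \alpha > \delta \}.
\end{align*}
These are increasing chains of subgroups with $H_\delta \leq G_\delta$. Let $H \leq G$ be their unions. Let $t_\delta$ be the involution which fixes $e_\alpha$ for $\alpha \leq \delta$ and sends $e_\alpha$ to $e_\alpha + e_\delta$ for $\alpha > \delta$. Then $t_\delta$ lies in $G_{\delta+1}$ but not in $H$, it centralizes $H_\delta$, and $t_\delta G_\delta t_\delta \leq H_{\delta+1}$.

Let $\pi$ be a group of cardinality less than $\kappa$. Every homomorphism $\pi \to G$ has image in some $G_\delta$, so it is conjugate to a homomorphism into $H$. Suppose that two homomorphisms $\pi \to H$ are conjugate by $g \in G$. Choose $\delta$ so that their images lie in $H_\delta$ and $g \in G_\delta$. Then they are also conjugate by $t_\delta g t_\delta \in H$. Hence the map $BH \to BG$ in $\Spc^+$ induces a bijection on $[A,-]$ for every $A$ in the given set, although it is not an equivalence.

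\smallskip

(2): We have $\C = \C_\Sigma$, where $\Sigma$ consists of the maps from the groups of cardinality at most $\aleph_1$ (one from each isomorphism class) onto their largest residually countable quotients. Since $F$ is countable, $BF$ belongs to $\C$. So Brown representability fails by Theorem \ref{main}(2).

Let $R$ be a wedge of $\aleph_1$ circles. It belongs to $\C$ because free groups are residually finite. We claim that $\{\ast, R\}$ is a set of weak generators. Consider a map in $\C$ which is bijective on $[\ast,-]$ and $[R,-]$. On each component, it is given by a homomorphism $H \to G$ which is bijective on conjugacy classes of $\omega_1$-tuples. This homomorphism is injective, so we regard $H$ as a subgroup of $G$. We must show that $H = G$.

For every subgroup $S \leq G$ with $|S| \leq \aleph_1$, there is $t \in G$ which centralizes $S \cap H$ and satisfies $tSt^{-1} \leq H$. Indeed, surjectivity on conjugacy classes gives $u \in G$ with $uSu^{-1} \leq H$. Injectivity gives $h \in H$ such that $t = hu$ centralizes $S \cap H$.

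Let $g \in G$. Define subgroups $S_\beta$, for $\beta \leq \omega_1 + 1$, by
$$S_0 = \langle g \rangle, \qquad S_{\beta+1} = \langle S_\beta, t_\beta \rangle,$$
taking unions at limit ordinals, where $t_\beta$ is chosen for $S_\beta$ as above. Then $S_{\omega_1+1}$ has cardinality at most $\aleph_1$, so it is residually countable. Let $\rho$ be a homomorphism from $S_{\omega_1+1}$ to a countable group. The chains $\rho(S_\beta)$ and $\rho(S_\beta \cap H)$, $\beta < \omega_1$, are eventually constant, with values $\overline{S}$ and $\overline{H}$, say. For large $\beta < \omega_1$, we have $\rho(t_\beta) \in \overline{S}$, and therefore
$$\overline{S} = \rho(t_\beta S_\beta t_\beta^{-1}) \leq \rho(S_{\beta+1} \cap H) = \overline{H}.$$
Thus $\rho(g) \in \rho(S_{\omega_1} \cap H)$, so $\rho(g)$ commutes with $\rho(t_{\omega_1})$. As this holds for all $\rho$, the element $g$ commutes with $t_{\omega_1}$. Hence $g = t_{\omega_1} g t_{\omega_1}^{-1} \in H$.

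\smallskip

(3): Call a group \emph{$F$-free} if it contains no copy of $F$. Since the proper quotients of $F$ are abelian, we have $\C = \C_\Sigma$ for $\Sigma = \{F \to F/[F,F]\}$. By a theorem of Freyd and Heller \cite{FH} (see also \cite[Lemma 4.2]{Dy}), every homotopy idempotent on a connected space with $F$-free fundamental group splits. An idempotent on an arbitrary space splits if it does so on each component which it preserves. Since $\C$ is closed under homotopy retracts, idempotents split in $\h(\C)$.

We will need the following fact: if $F$ acts on a tree without inversions, then some copy of $F$ fixes a vertex. To see this, consider a subgroup $F \times F$ of $F$. If the first factor fixes no vertex, then it contains a hyperbolic element, because it is finitely generated \cite[I.6.5]{Se}. The second factor commutes with this element, so it acts on its axis by translations. Hence the commutator subgroup of the second factor, which contains a copy of $F$, fixes the axis.

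For $X \in \C$, let $\Phi(X)$ be the set of families of normal subgroups $N_k \leq \pi_1(X,k)$, $k \in X$, which are compatible with transport along paths and have $F$-free quotients. Taking preimages makes $\Phi$ a functor on $\h(\C)^{\op}$. It satisfies (B1), because coproducts in $\C$ are disjoint unions.

For (B2), consider a span $X_1 \leftarrow X_0 \to X_2$ in $\C$ with compatible elements of $\Phi$. The quotient groupoids form a span of faithful functors $Q_1 \leftarrow Q_0 \to Q_2$. Its pushout $Q$ in the $2$-category of groupoids is the fundamental groupoid of a graph of groups. By Bass--Serre theory \cite[I.5]{Se}, the functors $Q_1 \to Q$ and $Q_2 \to Q$ are faithful. Moreover, each fundamental group of $Q$ acts on a tree without inversions, and each vertex stabilizer is isomorphic to a fundamental group of $Q_1$ or $Q_2$. By the fact above, $Q \in \C$. Hence the pushout of the original span in $\C$ maps to $Q$. The kernels of this map form an element of $\Phi$ which restricts to the given ones. So $\Phi$ is half-exact.

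Suppose that $\Phi$ is represented by $Y$. For every abelian group $G$, the trivial subgroup is an element of $\Phi(BG)$, so it is pulled back along a map $BG \to Y$. This map is then injective on $\pi_1$. Since $G$ can be arbitrarily large, this is impossible.
\end{proof}

\begin{remark}
A reflective subcategory of a category with a set of weak generators again has such a set. So, by (1), $\h(\Spc^+)$ is not a localization of a compactly generated $1$-category in the sense of \cite[Definition 4.2.7]{NRS2}. Part (2) shows that for $n=1$, the compactness of the weak generators in \cite[Theorem 4.2.11]{NRS2} cannot be weakened to $\kappa$-compactness in a presentable model.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC}
K.~Arlin and J.~D.~Christensen, \emph{Detecting isomorphisms in the homotopy category.} Algebr. Geom. Topol. 23 (2023), no.~7, 2975--2991.

\bibitem{BC}
A.~J.~Berrick and C.~Casacuberta, \emph{A universal space for plus-constructions.} Topology 38 (1999), no.~3, 467--477.

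\bibitem{Bo}
A.~K.~Bousfield, \emph{The localization of spaces with respect to homology.} Topology 14 (1975), 133--150.

\bibitem{Br}
E.~H.~Brown, Jr., \emph{Cohomology theories.} Ann. of Math. (2) 75 (1962), 467--484.

\bibitem{Br2}
E.~H.~Brown, Jr., \emph{Abstract homotopy theory.} Trans. Amer. Math. Soc. 119 (1965), 79--85.

\bibitem{BIP}
D.~Burago, S.~Ivanov, and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin.} In: Groups of diffeomorphisms, Adv. Stud. Pure Math. 52 (2008), 221--250.

\bibitem{CFLM}
C.~Campagnolo, F.~Fournier-Facio, Y.~Lodha, and M.~Moraschini, \emph{Displacement techniques in bounded cohomology.} arXiv:2401.08857.

\bibitem{CFP}
J.~W.~Cannon, W.~J.~Floyd, and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups.} Enseign. Math. (2) 42 (1996), 215--256.

\bibitem{Dy}
J.~Dydak, \emph{Splitting of homotopy idempotents revisited.} arXiv:2408.02785.

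\bibitem{FH}
P.~Freyd and A.~Heller, \emph{Splitting homotopy idempotents. II.} J. Pure Appl. Algebra 89 (1993), no.~1--2, 93--106.

\bibitem{He}
A.~Heller, \emph{On the representability of homotopy functors.} J. London Math. Soc. (2) 23 (1981), no.~3, 551--562.

\bibitem{Kr}
H.~Krause, \emph{A Brown representability theorem via coherent functors.} Topology 41 (2002), no.~4, 853--861.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory.} Annals of Mathematics Studies 170. Princeton University Press, Princeton, NJ, 2009.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra.} Available at \url{https://www.math.ias.edu/~lurie/papers/HA.pdf}.

\bibitem{MMS}
T.~Matumoto, N.~Minami, and M.~Sugawara, \emph{On the set of free homotopy classes and Brown's construction.} Hiroshima Math. J. 14 (1984), 359--369.

\bibitem{Ne}
A.~Neeman, \emph{Triangulated categories.} Annals of Mathematics Studies 148. Princeton University Press, Princeton, NJ, 2001.

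\bibitem{NRS1}
H.~K.~Nguyen, G.~Raptis, and C.~Schrade, \emph{Adjoint functor theorems for $\infty$-categories.} J. Lond. Math. Soc. (2) 101 (2020), no.~2, 659--681.

\bibitem{NRS2}
H.~K.~Nguyen, G.~Raptis, and C.~Schrade, \emph{Higher weak (co)limits, adjoint functor theorems, and higher Brown representability.} arXiv:2103.06003.

\bibitem{Se}
J.-P.~Serre, \emph{Trees.} Springer-Verlag, Berlin--New York, 1980.

\end{thebibliography}

\end{document}
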